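\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{SIS epidemics on dense to very sparse random networks,\\
over exponentially long times}
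\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delmas, Frasca, Garin, Tran, Velleret and Zitt proved a law of large numbers
for the SIS epidemic on an inhomogeneous random graph with $n$ vertices. It holds
on bounded time intervals, when the infection rate per edge vanishes. We remove
both restrictions. The infection rate may have any finite limit, so that dense,
sparse and very sparse graphs, and mixtures of them, are covered by one theorem.
If the recovery rate is bounded below and the initial infection can reach the
supercritical part of the population, the approximation is uniform up to times
$\e^{cn}$. In particular, at every infection rate, the metastable density of the
contact process on an Erd\H{o}s--R\'enyi graph of fixed mean degree equals the
survival probability on the Poisson Galton--Watson tree. We also determine, for
non-degenerate initial conditions, when the limit solves the graphon SIS equation.
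\end{abstract}

\section{Introduction}

In an SIS epidemic, individuals go back and forth between a susceptible state $S$
and an infected state $I$. We study its large population limit in the setting of
Delmas, Frasca, Garin, Tran, Velleret and Zitt \cite{DFG}. Each of $n$ individuals
has a feature $x_i$ in a Polish space $\X$. The pair $\{i,j\}$ is an edge of a
static random graph with probability $w_E^{(n)}(x_i,x_j)$. Along such an edge, $j$
infects $i$ at rate $w_I^{(n)}(x_i,x_j)$, and $i$ recovers at rate
$\gamma^{(n)}(x_i)$.

Suppose that the features have a limiting distribution $\mu$, that
$n\,w_E^{(n)}w_I^{(n)}\to w$ and that $\gamma^{(n)}\to\gamma$. The main theorem of
\cite{DFG} says that if $w_I^{(n)}$ tends to $0$ on average, then on bounded time
intervals the infected proportion among individuals with feature $x$ follows the
equation of \cite{DDZ}:
\begin{equation}\label{eq:MF}
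\partial_t\bar u(t,x)=(1-\bar u(t,x))\int_\X w(x,y)\,\bar u(t,y)\,\mu(dy)
-\gamma(x)\,\bar u(t,x),\qquad \bar u(0,\cdot)=u_0 .
\end{equation}
This leaves out very sparse graphs, which have $O(n)$ edges and for which the
simulations of \cite{DFG} suggest a different limit. It also leaves out almost all
of the endemic phase, whose duration grows with $n$.

We assume only that $w_I^{(n)}$ converges on average to some finite kernel
$\lambda$, and we prove the following (Theorem~\ref{th:main} and
Proposition~\ref{pr:MF}).
\begin{enumerate}[a)]
\item \textbf{One limit for all densities.} The epidemic converges to a
deterministic profile $u(t,x)$, defined by a dual process on a random tree. The
kernel $\lambda$ may vanish for some pairs of features and be positive for others.
\item \textbf{Exponentially long times.} If $\inf\gamma>0$ and the initial
infection can reach the supercritical features, then the approximation holds
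uniformly on $[0,\e^{cn}]$. Moreover $u(t,x)$ tends to the survival probability
$\theta(x)$ of the dual process. No irreducibility or distance from criticality is
needed, and the exponential scale is optimal.
\item \textbf{Range of validity of \eqref{eq:MF}.} If $0<u_0<1$, then $u=\bar u$
if and only if $w\lambda=0$ almost everywhere.
\end{enumerate}

The main point is b). Trace the possible sources of infection of a healthy
individual backwards in time, and count the individuals met. We show that this count
lies in $[\delta n/2,\delta n]$ only with exponentially small probability, so that
this window is avoided at all times up to $\e^{cn}$. One transmission can at most
double the largest count, which therefore never crosses the window. Hence an
individual with many possible sources is infected. The graph is only explored at
random along the way, and no expansion property of it has to be established.

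\paragraph{Related work.}
Keliger, Horv\'ath and Tak\'acs \cite{KHT} obtained \eqref{eq:MF} for degrees much
larger than $\log n$, and showed that the mean-field limit can fail for bounded
mean degree. After \cite{DFG}, Pang, Pardoux and Velleret \cite{PPV} treated
non-Markovian SIR models. Keliger and R\'ath \cite{KR} and Dionigi and Keliger
\cite{DK} proved concentration estimates and error bounds for mean-field
approximations, of the order of the inverse mean degree. For graphs with a locally
finite local limit, the hydrodynamic limit is due to Ganguly and Ramanan \cite{GR}.
These results concern bounded time intervals. Statement a) interpolates between
\cite{DFG} and \cite{GR}, and we claim no novelty for its two extreme cases.

Long times have mostly been studied for the homogeneous contact process. Random
regular graphs are treated in \cite{LS,MV}, and convergence of the metastable
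density on hyperbolic random graphs is proved in \cite{LMSV}. On Erd\H{o}s--R\'enyi
graphs and configuration models, exponential survival for large enough infection
rates is proved in \cite{BNNS,CD}. Two works are closest to b). Nam, Nguyen and Sly
\cite{NNS} proved exponential survival for all rates above the survival threshold
of the limiting tree, by keeping some small fraction of the vertices infected.
Jahnel, L\"uchtrath and M\"onch \cite{JLM} proved that the metastable density on
locally convergent graphs is at most the survival probability on the limit. They
showed that the matching lower bound is equivalent to an almost-locality condition,
whose verification they single out as the main difficulty for concrete graphs. We
prove this lower bound for the present class of graphs, uniformly in time. To our
knowledge it is new already for $G(n,d/n)$.

Several tools are borrowed. The graphical construction and duality are classical
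\cite{Lig}, and our tree extends the multi-type Poisson tree of \cite{BJR}. Driving
the infection on the graph by its growth on the tree is the starting point of
\cite{LS,MV,NNS}. Lemma~\ref{lem:small} adapts the recursion of
\cite[Lemma~3.3]{BNNS}. The doubling argument is of the kind used by Aizenman and
Lebowitz \cite{AL} for bootstrap percolation, and the sampling argument of
Section~\ref{sec:long} is a known way to prove Chernoff bounds \cite{IK}.

\paragraph{Outline.}
Section~\ref{sec:model} defines the model and its limit and states the results.
Section~\ref{sec:proof} proves the main theorem, up to one proposition about the
tree, which is proved in Appendix~\ref{sec:app}. Section~\ref{sec:disc} returns to
Equation~\eqref{eq:MF} and to Erd\H{o}s--R\'enyi graphs.

\section{Definition of the model and of its limit}\label{sec:model}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\langle\nu|f\rangle=\int f\,d\nu$. The set
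$\mathcal M_1$ of probability measures on $\X\times\{S,I\}$ has the weak topology,
and $\mathcal D$ is the Skorokhod space of paths from $\R_+$ to $\mathcal M_1$.
All functions and subsets of $\X$ are measurable, and ``a.e.'' refers to $\mu$ or
$\mu^{\otimes2}$. For $\lambda,t\ge0$ we set:
\[
\phi(\lambda,t)=\int_0^t\e^{-\lambda s}\,ds\le t .
\]

\subsection{Individual-based model}
For each $n$, the features $x_i\in\X$ and initial states $E^i_0\in\{S,I\}$,
$i\in[n]$, may be random. Given these, each pair $i\ne j$ is an edge, written
$i\sim j$, independently with probability $w^{(n)}_E(x_i,x_j)$, where $w_E^{(n)}$
is symmetric. Given the graph, the state $E^i_t$ jumps from $I$ to $S$ at rate
$\gamma^{(n)}(x_i)$, and from $S$ to $I$ at rate
$\sum_{j\sim i}w_I^{(n)}(x_i,x_j)\un_{\{E^j_t=I\}}$. The kernel $w_I^{(n)}\ge0$
need not be symmetric. We set:
\[
\eta^{(n)}_t=\frac1n\sum_{i=1}^n\delta_{(x_i,E^i_t)}
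\quad\text{and}\quad w^{(n)}=n\,w_E^{(n)}w_I^{(n)} .
\]
The first assumption is that of \cite{DFG}, unchanged.

\begin{hyp}[Structural conditions]\label{hyp:1}
The measures $\eta_0^{(n)}$ converge in probability to a deterministic measure
$\eta_0=\mu(dx)\big((1-u_0(x))\delta_S+u_0(x)\delta_I\big)$. The functions
$w^{(n)}$ and $\gamma^{(n)}$ converge uniformly to functions $w$ and $\gamma$ that
are bounded and a.e.\ continuous.
\end{hyp}

The second assumption of \cite{DFG} is the case $\lambda\equiv0$ of the next one.

\begin{hyp}[Limiting infection rate]\label{hyp:2}
There is an a.e.\ continuous function $\lambda:\X^2\to\R_+$, not necessarily
bounded, such that:
\[
\lim_{n\to\infty}\frac1{n^2}\,\EE\Big[\sum_{i,j\in[n]}
\big|w_I^{(n)}(x_i,x_j)-\lambda(x_i,x_j)\big|\wedge1\Big]=0 .
\]
\end{hyp}

\subsection{The dual process on a tree}
For a number $\lambda\ge0$, define a measure $\Pi_\lambda$ on non-empty locally
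finite sets $\omega\subset\R_+$. If $\lambda>0$, it is $1/\lambda$ times the law of
a Poisson process of rate $\lambda$. If $\lambda=0$, it is the image of Lebesgue
measure by $s\mapsto\{s\}$. In both cases, for $J\subset\R_+$ of finite Lebesgue
measure $|J|$:
\begin{equation}\label{eq:Pi}
\int\#(\omega\cap J)\,\Pi_\lambda(d\omega)=|J|
\quad\text{and}\quad
\Pi_\lambda(\omega\cap J\ne\emptyset)=\phi(\lambda,|J|).
\end{equation}
Under $\bP_x$ we build a tree $\cT$ whose root has feature $x$. A vertex $v$ with
feature $x_v$ receives, independently:
\begin{enumerate}[(i)]
\item an initial state, equal to $I$ with probability $u_0(x_v)$;
\item \emph{recovery marks}, at the times of a Poisson process of rate
$\gamma(x_v)$;
\item one child for each atom $(y,\omega)$ of a Poisson point measure with
intensity $w(x_v,y)\,\mu(dy)\,\Pi_{\lambda(x_v,y)}(d\omega)$. This child has
feature $y$. There are \emph{arrows} from $v$ to it at the times in $\omega$, and
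from it to $v$ at the times of an independent Poisson process of rate
$\lambda(y,x_v)$.
\end{enumerate}
Edges with $\lambda>0$ are thus lasting contacts, and edges with $\lambda=0$ are
used once. The construction is invariant under time shifts, once the edges that
carry no further arrow from parent to child are discarded.

A \emph{path} moves forward in time, may jump along arrows, and may not cross a
recovery mark. Let $Z_t$ be the set of vertices $v$ such that a path goes from the
root at time $0$ to $v$ at time $t$. We define:
\begin{equation}\label{eq:u}
\begin{aligned}
u(t,x)&=\bP_x(Z_t\text{ contains a vertex with initial state }I),\\
\theta(x)&=\bP_x(Z_t\ne\emptyset\text{ for all }t\ge0),
\end{aligned}
\end{equation}
and $\eta_t=\mu(dx)\big((1-u(t,x))\delta_S+u(t,x)\delta_I\big)$.

\subsection{Convergence of the epidemic}
The features that the initial infection can reach form the set
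$\X_\infty=\bigcup_j\X_j$, where $\X_0=\{u_0>0\}$ and
$\X_{j+1}=\X_j\cup\{x:\int_{\X_j}w(x,y)\,\mu(dy)>0\}$.

\begin{hyp}[For long times]\label{hyp:3}
We have $\gamma_0:=\inf\gamma>0$, and $\theta=0$ a.e.\ outside $\X_\infty$.
\end{hyp}

The second condition holds for every $w$ if $u_0>0$ a.e. It also holds if $w$ is
irreducible and $\int u_0\,d\mu>0$.

\begin{theo}[Law of large numbers up to exponential times]\label{th:main}
Let Assumptions~\ref{hyp:1} and~\ref{hyp:2} hold.
\begin{enumerate}[(i)]
\item The processes $\eta^{(n)}$ converge in probability in $\mathcal D$ to the
continuous deterministic path $\eta$.
\item Let Assumption~\ref{hyp:3} hold as well. Then $u(t,\cdot)\to\theta$ in
$L^1(\mu)$ as $t\to\infty$. For every bounded continuous $f$ on $\X\times\{S,I\}$
and every $\eps>0$, there is $c>0$ such that:
\[
\lim_{n\to\infty}\PP\Big(\sup_{0\le t\le\e^{cn}}
\big|\langle\eta^{(n)}_t-\eta_t\,|\,f\rangle\big|>\eps\Big)=0 .
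\]
\end{enumerate}
\end{theo}

\begin{prop}[Validity of the graphon equation]\label{pr:MF}
Let Assumptions~\ref{hyp:1} and~\ref{hyp:2} hold, and let $\bar u$ solve
\eqref{eq:MF}. If $w\lambda=0$ a.e., then $u(t,\cdot)=\bar u(t,\cdot)$ a.e.\ for all
$t$. The converse is true if $0<u_0<1$ a.e.
\end{prop}

\begin{rem}[Comparison with \cite{DFG}]
The main theorem of \cite{DFG} is part (i) with $\lambda\equiv0$, together with the
first assertion of Proposition~\ref{pr:MF}. Part (ii) strengthens it in that case
too: \eqref{eq:MF} stays accurate for an exponentially long time, however slowly
the degrees diverge.
\end{rem}

\begin{rem}[The time scale is optimal]\label{rem:opt}
Given the graph, all individuals become susceptible within one unit of time with
probability at least
$(1-\e^{-\gamma_0/2})^n\exp(-\sum_{i\sim j}w_I^{(n)}(x_i,x_j))$ for large $n$, from
any configuration. The sum has mean $O(n)$. So for any $K_n\to\infty$ the epidemic
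is extinct at time $\e^{K_nn}$ with probability tending to $1$.
\end{rem}

\begin{rem}[On Assumption~\ref{hyp:3}]
Neither condition can be dropped. If $w^{(n)}\equiv0$, $\gamma^{(n)}\equiv1/n$ and
$u_0\equiv1$, then $u\equiv1$, but the epidemic is over by time $n^2$. If $\sqrt n$
individuals are initially infected on the complete graph with constant $w>\gamma$,
then $u\equiv0$, but a major outbreak occurs within a time $O(\log n)$.
\end{rem}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Sections~\ref{sec:graph}--\ref{sec:short} compare the dual of the epidemic with the
tree and prove part (i). Section~\ref{sec:trial} introduces the bounded
explorations used in Section~\ref{sec:gap} to rule out ranges of intermediate size.
Part (ii) is deduced in Section~\ref{sec:long}.

We first make two reductions. Every subsequence has a further subsequence along
which $\eta^{(n)}_0$ and the average in Assumption~\ref{hyp:2} converge a.s.
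Conditioning on the initial data, \emph{we may assume that the features and initial
states are deterministic}. This is legitimate because our constant $c$ will depend
only on $f$, $\eps$ and $(\eta_0,w,\gamma,\lambda)$. Next, the features do not move,
so by linearity it is enough to study:
\[
Y_t=\frac1n\sum_{i=1}^ng(x_i)\un_{\{E^i_t=I\}},
\qquad\text{with $g:\X\to[0,1]$ continuous.}
\]
We write $w_{ij}=w^{(n)}(x_i,x_j)$, $\lambda_{ij}=w_I^{(n)}(x_i,x_j)$ and
$\gamma_i=\gamma^{(n)}(x_i)$. We set $C=1+\|w\|_\infty+\|\gamma\|_\infty$ and take
$n$ large enough that $w_{ij}\le C$ and $\gamma_i\le C$.

\subsection{Graphical construction}\label{sec:graph}
Put recovery marks on $\{i\}\times\R$ at rate $\gamma_i$. If $i\sim j$, draw arrows
from $i$ to $j$ at rate $\lambda_{ij}$. Such an arrow lets $j$ infect $i$: it points
to the source. The word \emph{mark} covers recovery marks and arrows. The
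\emph{cell} of a vertex consists of its recovery marks, and the cell of a pair
$\{i,j\}$ consists of the arrows between $i$ and $j$. Under $\PP$, which averages
over the graph, the cells are independent, and their laws are invariant under time
shifts and time reversal.

In the graph, paths follow arrows and avoid recovery marks as on the tree, but they
run \emph{backward} in time. Then $E^i_t=I$ if and only if a path goes from $(i,t)$
to some $(j,0)$ with $E^j_0=I$.

We use the same vocabulary for the graph and the tree. The \emph{cluster} of a
space-time point is the set of points reached by paths from it. A vertex is
\emph{active} at the times when it is in the cluster. It is \emph{discovered} by the
arrow that first makes it active.

\begin{lem}[Size of a cluster]\label{lem:size}
In the graph and in the tree, a cluster visits on average at most $\e^{CT}$
vertices within duration $T$. Apart from its starting vertex, it visits on average
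at most $\e^{CT}|D|/n$ vertices of a set $D\subset[n]$, or $\e^{CT}\mu(V)$ vertices
of the tree with feature in $V\subset\X$.
\end{lem}

\begin{proof}
The discovering arrows join the starting vertex to each visited vertex by a
self-avoiding chain of time-ordered arrows. Arrows from $i$ to $j$ have intensity
$w_{ij}\,ds/n$, and the arrows of a chain lie in different cells. The mean number
of chains of length $r\ge1$ that end in $D$ is thus at most
$\frac{|D|}n\frac{(CT)^r}{r!}$. By \eqref{eq:Pi}, the same holds on the tree with
$\mu(V)$ in place of $|D|/n$. Sum over $r$.
\end{proof}

On the tree, the cluster therefore meets finitely many marks in bounded time, and
a.s.\ none at a given time. Hence $t\mapsto u(t,\cdot)$ is continuous in $L^1(\mu)$.

For $c>0$, let $\mathbb T_c$ be the set of multiples of $1/\lceil\e^{4cn}\rceil$ in
$[0,\lceil\e^{cn}\rceil]$. This grid contains $1$ and has at most $5\e^{5cn}$ points.

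\begin{lem}[A fine grid]\label{lem:grid}
With probability at least $1-(2Cn+2)\e^{-cn}$, no mark lies on $\mathbb T_c$ and at
most one mark lies between any two consecutive points of $\mathbb T_c$.
\end{lem}

\begin{proof}
Given the graph, the marks form a Poisson process. Its rate has mean at most $2Cn$,
so it exceeds $\e^{cn}$ with probability at most $2Cn\e^{-cn}$. Otherwise, if $\tau$
is the mesh of the grid, some interval contains two marks with probability at most
$2\e^{cn}\tau^{-1}(\tau\e^{cn})^2\le2\e^{-cn}$.
\end{proof}

\subsection{Comparison with the tree}
By Skorokhod's representation theorem, some probability space $(\Omega,\pi)$ carries
variables $\iota_n$, uniform on $[n]$, and $(X,E)$, of law $\eta_0$, such that
$(x_{\iota_n},E_0^{\iota_n})\to(X,E)$ a.s. We call the points $z\in\Omega$
\emph{labels}. By Assumptions~\ref{hyp:1} and~\ref{hyp:2}, in
$\pi^{\otimes2}$-measure:
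\begin{equation}\label{eq:cv}
\big(w_{\iota_n(z)\iota_n(z')},\,\lambda_{\iota_n(z)\iota_n(z')},\,
\gamma_{\iota_n(z)}\big)\longrightarrow
\big(w(X(z),X(z')),\,\lambda(X(z),X(z')),\,\gamma(X(z))\big).
\end{equation}
The symmetry of $w_E^{(n)}$ gives $w_{ij}\lambda_{ji}=w_{ji}\lambda_{ij}$, and thus:
\begin{equation}\label{eq:sym}
w(x,y)\,\lambda(y,x)=w(y,x)\,\lambda(x,y)\quad\text{a.e.}
\end{equation}

Let $\chi$ be a colouring of $\X$ with finitely many colours. There are colourings
$\chi_n$ of $[n]$ with $\pi(\chi_n(\iota_n)\ne\chi(X))\to0$. Indeed
$\chi_n(i)=\chi(x_i)$ works when the colour classes are $\mu$-continuity sets. Such
sets approximate every Borel set in measure, and a diagonal argument gives the
general case.

The \emph{history} of a cluster over a duration $T$ is the list of the recovery marks
on active vertices and of the arrows leaving active vertices, with their elapsed
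times. The vertices are numbered in order of discovery, and their colours and initial
states are recorded. Let $Q^n_i$ be the law of the history of $(i,t)$, which does not
depend on $t$. Let $Q_z$ be the law of the history of the root under $\bP_{X(z)}$,
when the initial state of the root is set to $E(z)$.

\begin{lem}[Local approximation]\label{lem:TV}
For every $T$ and $\chi$, we have
$\int d_{TV}\big(Q^n_{\iota_n(z)},Q_z\big)\,\pi(dz)\to0$.
\end{lem}

\begin{proof}
In the graph, start from a uniform vertex and give each visited vertex $i$ an
independent label with law $\pi(\cdot\,|\,\iota_n=i)$. Build the tree with labels in
$(\Omega,\pi)$, a root label of law $\pi$, and features and initial states read
through $X$ and $E$.

Call a history \emph{tree-like} if each of its arrows joins a vertex $v$ and its
discoverer $p(v)$, in either direction. Consider the reference measure that counts
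the combinatorial patterns, and uses Lebesgue measure for the times and $\pi$ for
each label. Let $\ell_v$ be the total active time of $v$ and $r_v$ its number of
recoveries. For $v$ other than the root $0$, let $k_v\ge1$ and $k'_v\ge0$ be the
numbers of arrows from $p(v)$ to $v$ and back. On the tree, the Mecke formula and
\eqref{eq:Pi} give the density:
\begin{equation}\label{eq:dens}
\prod_v\gamma(x_v)^{r_v}\,
\e^{-\gamma(x_v)\ell_v-\int w(x_v,y)\phi(\lambda(x_v,y),\ell_v)\,\mu(dy)}
\prod_{v\ne0}w(x_{p(v)},x_v)\,\lambda_v^{k_v-1}(\lambda'_v)^{k'_v}\,
\e^{-\lambda_v\ell_{p(v)}-\lambda'_v\ell_v},
\end{equation}
where $\lambda_v=\lambda(x_{p(v)},x_v)$, $\lambda'_v=\lambda(x_v,x_{p(v)})$ and
$0^0=1$.

In the graph, write $i_v=\iota_n(z_v)$, where $z_v$ is the label of $v$. The density
of the tree-like histories is \eqref{eq:dens} with the parameters
$w_{ij},\lambda_{ij},\gamma_i$, up to three changes. It vanishes unless the $i_v$ are
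distinct. Each pair of visited vertices that is not an edge of the history
contributes a factor $1-O(1/n)$. The exponential of minus the integral is replaced by
the product, over unvisited $j$, of $1-w_{i_vj}\,\phi(\lambda_{i_vj},\ell_v)/n$.

By \eqref{eq:cv}, for each pattern this density converges in measure to
\eqref{eq:dens}. As \eqref{eq:dens} has total mass $1$, Scheff\'e's lemma gives
convergence of the labelled histories in total variation. The limit law is absolutely
continuous, so the colours $\chi_n(i_v)$ and $\chi(X(z_v))$ all agree with probability
tending to $1$. The root label has law $\pi$ on both sides, and conditioning on it
gives the result.
\end{proof}

\subsection{Bounded time intervals}\label{sec:short}

\begin{lem}[Concentration]\label{lem:conc}
For all $T,\eps>0$ there is $c=c(C,T,\eps)>0$ such that
$\PP(|Y_t-\EE Y_t|>\eps)\le4\e^{-cn}$ for all $t\le T$ and all deterministic initial
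states.
\end{lem}

\begin{proof}
Let $H$ be the graph of the pairs that carry an arrow during $[0,t]$. Its edges are
independent and have probability at most $2CT/n$. Call $i$ \emph{tame} if all
vertices within $H$-distance $r$ of $i$ have degree at most $d$, and the cluster of
$(i,t)$ stays at distance less than $r$ from $i$ down to time $0$. The second
condition fails with probability at most $(CT)^r/r!$. The first fails with
probability at most $d^{-1}\sum_{k\le r+1}(2CT)^k$, by Markov's inequality for the
size of the ball of radius $r+1$. Fix $r$, and then $d$, so that each vertex is tame
with probability at least $1-\eps/4$.

Let $F$ be the number of tame vertices and $F'$ their contribution to $nY_t$, so that
$0\le nY_t-F'\le n-F$. Changing one cell affects the term $i$ of $F$ or $F'$ only if,
in one of the two configurations, $i$ is tame and within distance $r$ of a vertex of
that cell. There are at most $b=4\sum_{k\le r}d^k$ such $i$.

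Reveal the cells one at a time. The Doob martingales of $F$ and $F'$ have increments
bounded by $b$. The cell of a pair is empty on $[0,t]$ except with probability
$2CT/n$, so the conditional variances add up to at most $v=b^2(1+CT)n$. Freedman's
inequality \cite{Fre} bounds the probability of a deviation $a$ by
$2\exp(-a^2/(2v+2ab))$. Apply it to $F$ and $F'$ with $a=\eps n/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}-(i)]
For $t\le T$, the state $E^i_t$ is a function of the history of $(i,t)$. By
Lemma~\ref{lem:TV}, $\EE Y_t\to\int g\,u(t,\cdot)\,d\mu$ uniformly on $[0,T]$. For
$c$ small, Lemma~\ref{lem:conc} and a union bound give $|Y_t-\EE Y_t|\le\eps$ for all
$t\in\mathbb T_c\cap[0,T]$, with probability tending to $1$. By Lemma~\ref{lem:grid},
$Y$ moves by at most $1/n$ between grid points. The limit is continuous, so the
convergence is uniform on $[0,T]$. A countable convergence-determining family of test
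functions gives convergence in $\mathcal D$.
\end{proof}

\subsection{Trials}\label{sec:trial}
From now on Assumption~\ref{hyp:3} holds, and $\Theta=\{\theta>0\}$. In this section
and the next we assume $\mu(\Theta)>0$.

To \emph{open} a vertex is to reveal its recovery marks and all arrows incident to it.
In the graph, this reveals every cell that contains the vertex. Since the cells are
independent, we have the following property.
\begin{itemize}
\item[(F)] If vertices are opened successively, each choice depending only on what has
been revealed, then the cells that involve only unopened vertices keep their original
joint law, conditionally on what has been revealed.
\end{itemize}

A \emph{trial} is an exploration with parameters $(V,B,r,T,L)$: an allowed set
$V\subset\X$, a target set $B\subset V$, a depth $r\ge1$, a duration $T$ and a cap
$L$. It starts from a space-time point, whose vertex is \emph{found} and has depth $0$.
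A found vertex is \emph{frozen} if it is in $B$ and has depth at least $r$. We repeat
the following step.
\begin{quote}
Open a found vertex that is neither frozen nor already open. Every new vertex of $V$
that is reached from the starting point within duration $T$, by a path whose other
vertices have been opened in this trial, becomes found. Record the arrival time of one
such path. The depth of the new vertex is one more than that of its predecessor on this
path.
\end{quote}
Choices are made by a fixed rule. If more than $L$ vertices are found, the trial is
aborted and has no offspring. Otherwise it ends when all non-frozen found vertices are
open. Its \emph{offspring} are then the frozen vertices, taken at their arrival times.

The offspring are unopened and are reached by paths from the starting point. The opened
vertices and the offspring number at most $L$ together. On the tree, ``in $V$'' refers
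to the feature. In the graph, $V$ will be a union of colour classes, and is replaced by
the union $V_n\subset[n]$ of the corresponding classes of $\chi_n$. When the history of
the starting point is tree-like, it determines the number and colours of the offspring,
in the same way for the graph and the tree.

Let $u^\circ(t,x)\le u(t,x)$ be the $\bP_x$-probability that $Z_t$ contains a non-root
vertex with initial state $I$. The next result is proved in Appendix~\ref{sec:app}.

\begin{prop}[A self-sustaining set of features]\label{pr:U}
There are sets $B\subset U\subset\Theta$, an integer $L\ge2$, and for each $x\in U$ a
weight $h(x)\in(0,1]$ and a trial $\mathsf T_x$, such that $(h(x),\mathsf T_x)$ takes
finitely many values and the following hold.
\begin{enumerate}[(a)]
\item The allowed set of $\mathsf T_x$ is contained in $U$, its duration and cap are at
most $L$, and the total weight of its offspring has $\bP_x$-mean at least $3h(x)$.
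\item $p:=\inf\{u^\circ(s,x):x\in U,\ 1\le s\le L+1\}>0$.
\item For all $K,\eps>0$ there is a trial $(\Theta,B,r,M,M)$ whose number $N$ of
offspring satisfies:
\[
\int_\X\big(\bP_x(N<K)-(1-\theta(x))\big)_+\,\mu(dx)\le\eps .
\]
\end{enumerate}
\end{prop}

We fix these objects. We also fix a finite colouring $\chi$ for which $\Theta$, $U$,
$B$, the level sets of $(h(x),\mathsf T_x)$ and the sets used by the trials
$\mathsf T_x$ are unions of colour classes. A vertex $i\in U_n$ inherits a weight $h(i)$
and a trial $\mathsf T_i$ from its colour.

\subsection{A gap in the size of ranges}\label{sec:gap}
Let $D\subset[n]$ be a set of deleted vertices. Let $\cA$ be a finite set of points
$(i,s)$ with $i\in U_n\setminus D$ and $s\ge1$. We say that $\cA$ is \emph{$D$-healthy}
if no path avoiding $D$ goes from $\cA$ to an initially infected vertex at time $0$. Its
\emph{range} $R(\cA)$ is the set of vertices visited by the paths from $\cA$ that stay in
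$(U_n\setminus D)\times[1,\infty)$.

\begin{lem}[Intermediate ranges are unlikely]\label{lem:gap}
There are $\kappa,\delta>0$, depending only on $(\eta_0,w,\gamma,\lambda)$, and a
sequence $b_n=o(n)$, such that for large $n$, all deterministic $D$ and $\cA$ as above
with $|D|\le\delta n$, and all $k\ge0$:
\[
\PP\big(\cA\text{ is $D$-healthy and }k\le|R(\cA)|\le\delta n\big)
\le\e^{-\kappa k+b_n}.
\]
\end{lem}

\begin{proof}
Let $h_*=\min h$. Choose an integer $L'\ge L$ with $\e^{C(L+1)}/L'\le p/2$, and set:
\[
\eps_0=\frac{h_*}{2L}\wedge\frac p8,\qquad
\delta=\frac{\eps_0}{3L'\e^{C(L+1)}}\cdot
\]
Consider histories of duration $L+1$. Call $i$ \emph{typical} if some label $z$ satisfies
$\iota_n(z)=i$, $\chi(X(z))=\chi_n(i)$ and $d_{TV}(Q^n_i,Q_z)\le\eps_0$. By
Lemma~\ref{lem:TV}, the number $a_n$ of atypical vertices is $o(n)$.

\medskip\noindent\emph{Step 1: the exploration.}
We keep a set $O$ of opened vertices and a list of \emph{pending} points, both empty at
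first. The vertices of the pending points will be distinct and unopened. Each round has
two stages.
\begin{enumerate}[1.]
\item If nothing is pending, look for a point $(i,s)$ with $i\notin O$ that is reached from
$\cA$ by a path in $(U_n\setminus D)\times[1,\infty)$ whose other vertices are in $O$. The
path may be trivial, and otherwise is stopped on arrival at $i$. This uses only revealed
cells. If there is such a point, make one of them pending. If there is none, stop; in that
case $R(\cA)\subset O$.
\item Remove a point $(i,s)$ from the list. Run a trial from it in the graph deprived of
$D$, of $O$ and of the other pending vertices, and add the vertices it opens to $O$. If
$s\ge L+1$, the trial is $\mathsf T_i$, and its offspring become pending. If $s<L+1$, the
trial is $(\X,\emptyset,1,s,L')$, which has no offspring. If this last trial is not aborted
and reveals a path to an initially infected vertex at time $0$, we declare a \emph{hit} and
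stop.
\end{enumerate}
We also stop after $\lfloor\delta n\rfloor+1$ trials. Let $\sigma$ be the number of trials
performed. Their starting vertices are distinct elements of $R(\cA)$.

\medskip\noindent\emph{Step 2: the drift.}
Let $\Delta_l\in[-1,L]$ be the total weight of the offspring of the $l$-th trial, minus the
weight of its starting vertex $i$. At most $\delta n+L'(\delta n+1)\le3L'\delta n$ vertices
are excluded from this trial. By (F), given the past, it is distributed as a trial in a new
copy of the graph with these vertices deleted. By Lemma~\ref{lem:size}, the deletion affects
its outcome with probability at most $\eps_0$. So if $i$ is typical, the outcome is within
$2\eps_0$ in total variation of the outcome on a tree whose root has the colour of $i$.

If $s\ge L+1$, Proposition~\ref{pr:U}-(a) shows that $\Delta_l$ has conditional mean at least
$2h(i)-2L\eps_0\ge h_*$. If $s<L+1$, then by Proposition~\ref{pr:U}-(b) and
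Lemma~\ref{lem:size} a hit has conditional probability at least $p-p/2-2\eps_0\ge p/4$. Hence,
for typical $i$ and $0<\alpha\le1/L$:
\[
\EE\big[\e^{-\alpha\Delta_l}\un_{\{\text{no hit}\}}\,\big|\,\text{past}\big]
\le\max\big(1-\alpha h_*+\alpha^2L^2,\ \e^{\alpha}(1-p/4)\big).
\]
Fix $\alpha$ so small that the right-hand side equals $\e^{-\kappa'}$ with $\kappa'>0$. For
atypical $i$ the left-hand side is at most $\e^\alpha$. Let $A_l\le a_n$ count the atypical
starting vertices among the first $l$ trials. Then:
\[
W_l=\exp\Big(-\alpha\sum_{j\le l}\Delta_j+\kappa'l-(\alpha+\kappa')A_l\Big)\,
\un_{\{\text{no hit in the first $l$ trials}\}},
\]
stopped at $\sigma$, is a supermartingale, and $\EE W_\sigma\le1$.

\medskip\noindent\emph{Step 3: conclusion.}
On the event in the statement there is no hit, and $\sigma\le|R(\cA)|\le\delta n$. So the
exploration stops in stage 1, and $k\le|R(\cA)|\le|O|\le L'\sigma$. Nothing is pending at that
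moment, so every offspring has started a trial, and $\sum_{j\le\sigma}\Delta_j\le0$. Therefore
$W_\sigma\ge\exp(\kappa'k/L'-(\alpha+\kappa')a_n)$. Markov's inequality gives the result with
$\kappa=\kappa'/L'$ and $b_n=(\alpha+\kappa')a_n$.
\end{proof}

The bound of Lemma~\ref{lem:gap} does not depend on the times of the points of $\cA$. This
lets us remove the condition $|R(\cA)|\le\delta n$.

\begin{prop}[Large sets are not healthy]\label{pr:large}
Let $c_0=\kappa\delta/12$. For large $n$, all $D$ with $|D|\le\delta n$, and all sets $\cA$ of
points with distinct vertices in $U_n\setminus D$ and times in $[1,\e^{c_0n}]$:
\[
\PP(\cA\text{ is $D$-healthy})\le\e^{-\kappa|\cA|+b_n}+\e^{-c_0n/2}.
\]
\end{prop}

\begin{proof}
Set $k=\delta n/2>1$. Let $\mathbb T$ consist of $\mathbb T_{c_0}\cap[1,\infty)$ and the times
of the points of $\cA$. Order $\cA$, and let $\cA_l$ be the set of its first $l$ points. Call a
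set \emph{bad} if it is $D$-healthy and the size of its range is in $[k,2k]$. Let $\mathcal G$
be the event that:
\begin{itemize}
\item no mark lies on $\mathbb T$, and at most one lies between consecutive times of
$\mathbb T$;
\item no singleton of $(U_n\setminus D)\times\mathbb T$ is bad, and no $\cA_l$ is bad.
\end{itemize}
By Lemmas~\ref{lem:grid} and~\ref{lem:gap}, for large $n$:
\[
\PP(\mathcal G^c)\le(2Cn+2)\e^{-c_0n}+n\,(5\e^{5c_0n}+n+1)\,\e^{-6c_0n+b_n}
\le\e^{-c_0n/2}.
\]

We claim that on $\mathcal G$, every $D$-healthy point
$(i,s)\in(U_n\setminus D)\times\mathbb T$ has $|R(i,s)|<k$. We argue by induction on $s$. For
$s=1$ the range is $\{i\}$. Let $s'<s$ be consecutive in $\mathbb T$, with $(i,s)$ $D$-healthy.
There are three cases.
\begin{itemize}
\item The interval $(s',s)$ contains a recovery mark of $i$. Then $R(i,s)=\{i\}$.
\item It contains an arrow from $i$ to some $j\in U_n\setminus D$. Then $(i,s')$ and $(j,s')$
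are $D$-healthy and $R(i,s)=R(i,s')\cup R(j,s')$. Thus $|R(i,s)|<2k$. As $(i,s)$ is not bad,
$|R(i,s)|<k$.
\item Otherwise $(i,s')$ is $D$-healthy and $R(i,s)=R(i,s')$.
\end{itemize}
This proves the claim.

Suppose that $\mathcal G$ holds and $\cA$ is $D$-healthy. By the claim, the sequence
$|R(\cA_l)|$ starts from $0$ and has increments smaller than $k$. It avoids $[k,2k]$, so it
stays below $k$. Hence $|\cA|\le|R(\cA)|\le\delta n$, and Lemma~\ref{lem:gap} bounds the
probability of this event by $\e^{-\kappa|\cA|+b_n}$.
\end{proof}

\subsection{Exponentially long time intervals}\label{sec:long}
Fix $\eps\in(0,1/4)$. We show that there are $T_1,c_1>0$ such that, for large $n$:
\begin{equation}\label{eq:fixed}
\PP\Big(\Big|Y_t-\int g\,\theta\,d\mu\Big|>5\eps\Big)\le\e^{-c_1n}
\quad\text{for all }t\in[T_1,\e^{c_1n}].
\end{equation}

\subsubsection*{Step 1: Upper bound}
The functions $\theta_T(x)=\bP_x(Z_T\ne\emptyset)$ decrease to $\theta$. Choose $T$ with
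$\int(\theta_T-\theta)\,d\mu\le\eps$. If $t\ge T$ and $E^i_t=I$, then the cluster of $(i,t)$
lasts for a duration $T$. So $Y_t$ is stochastically dominated by the variable $Y_T$ of the
epidemic started with everybody infected. The mean of this variable tends to
$\int g\,\theta_T\,d\mu$ by Lemma~\ref{lem:TV}. Lemma~\ref{lem:conc} gives the upper half of
\eqref{eq:fixed}.

\subsubsection*{Step 2: Lower bound}
There is nothing to prove if $\mu(\Theta)=0$. Otherwise set:
\[
\widetilde Y_t=\frac1n\sum_{i=1}^ng(x_i)\un_{\{E^i_t=S\}}
\quad\text{and}\quad a=\int g\,(1-\theta)\,d\mu\in[0,1].
\]
Choose $K$ with $\e^{-\kappa K}\le\eps$, and take the trial $(\Theta,B,r,M,M)$ of
Proposition~\ref{pr:U}-(c). Let $m=\lfloor\beta n\rfloor$, where $\beta>0$ satisfies:
\[
M\beta\le\delta,\qquad(1+\e^{CM})M\beta\le\eps/2,\qquad
\beta\log\frac1{4\eps}\le c_0/4 .
\]

Let $t\in[M+1,\e^{c_0n}]$, and draw independent uniform vertices $i_1,\dots,i_m$ one after the
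other. Let $D_l$ be the set of vertices opened or produced as offspring before step $l$, so that
$|D_l|\le Mm$. If $i_l\in D_l$, put $N_l=0$. Otherwise run the trial from $(i_l,t)$ in the graph
deprived of $D_l$, and let $N_l$ be its number of offspring.

By (F) and Lemma~\ref{lem:size}, the pair $(i_l,N_l)$ is, given the past, within
$(1+\e^{CM})Mm/n\le\eps/2$ in total variation of the pair obtained from a uniform vertex in the
whole graph. We have $\e^{-\kappa N_l}\le\un_{\{N_l<K\}}+\eps$. Lemma~\ref{lem:TV} and
Proposition~\ref{pr:U}-(c) therefore give, for large $n$:
\begin{equation}\label{eq:one}
\EE\big[g(x_{i_l})\,\e^{-\kappa N_l}\,\big|\,\text{past}\big]\le a+3\eps .
\end{equation}

After $m$ steps, let $D$ be the set of opened vertices and $\cA$ the set of all offspring. Then
$|D|\le\delta n$ and $|\cA|=\sum_lN_l$. The points of $\cA$ have distinct vertices in
$B_n\setminus D\subset U_n\setminus D$ and times in $[1,\e^{c_0n}]$. If all the $i_l$ are
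susceptible at time $t$, then $\cA$ is $D$-healthy. That event involves only cells disjoint from
$D$. By (F) we may apply Proposition~\ref{pr:large} conditionally, and then \eqref{eq:one}:
\begin{align*}
\EE\big[\widetilde Y_t^{\,m}\big]
=\EE\Big[\prod_{l=1}^mg(x_{i_l})\un_{\{E^{i_l}_t=S\}}\Big]
&\le\e^{b_n}\,\EE\Big[\prod_{l=1}^mg(x_{i_l})\,\e^{-\kappa N_l}\Big]+\e^{-c_0n/2}\\
&\le\e^{b_n}(a+3\eps)^m+\e^{-c_0n/2}.
\end{align*}
By Markov's inequality:
\[
\PP\big(\widetilde Y_t\ge a+4\eps\big)
\le\e^{b_n}\Big(\frac{1+3\eps}{1+4\eps}\Big)^m+\e^{-c_0n/4}.
\]
Since $b_n=o(n)$ and $Y_t+\widetilde Y_t\to\int g\,d\mu$, this gives the lower half of
\eqref{eq:fixed}.

\subsubsection*{Step 3: End of the proof}
Comparing \eqref{eq:fixed} with part (i) at a fixed time, we get:
\begin{equation}\label{eq:ut}
\Big|\int g\,\big(u(t,\cdot)-\theta\big)\,d\mu\Big|\le5\eps\quad\text{for all }t\ge T_1 .
\end{equation}
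Take $g\equiv1$. Since $\eps$ is arbitrary and $u(t,\cdot)\le\theta_t\downarrow\theta$, it follows
that $u(t,\cdot)\to\theta$ in $L^1(\mu)$.

Now let $c=c_1/6$. A union bound in \eqref{eq:fixed} over $\mathbb T_c\cap[T_1,\infty)$, together
with Lemma~\ref{lem:grid} and \eqref{eq:ut}, shows that with probability tending to $1$:
\[
\sup_{T_1\le t\le\e^{cn}}\Big|Y_t-\int g\,u(t,\cdot)\,d\mu\Big|\le10\eps+\frac1n\cdot
\]
Part (i) covers $[0,T_1]$. This proves Theorem~\ref{th:main}-(ii).\qed

\section{Special cases and discussion}\label{sec:disc}

\subsection{The graphon equation}

\begin{proof}[Proof of Proposition~\ref{pr:MF}]
If $\lambda\equiv0$, every edge of $\cT$ carries one arrow. Then $Z$ is a branching process in which
a particle $x$ dies at rate $\gamma(x)$ and gives birth at rate $w(x,y)\,\mu(dy)$. Conditioning on the
first event shows that the function $u$ of \eqref{eq:u} solves \eqref{eq:MF}. By Gr\"onwall's lemma it
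equals $\bar u$.

If $w\lambda=0$ a.e., then \eqref{eq:sym} gives $w(x,y)\lambda(y,x)=0$ a.e. So for a.e.\ $x$ the tree
has the same law as when $\lambda\equiv0$. This proves the first assertion.

For the converse, we show that for every $x$:
\begin{equation}\label{eq:taylor}
\lim_{t\to0}\frac{\bar u(t,x)-u(t,x)}{t^2}
=\frac{1-u_0(x)}2\int_\X w(x,y)\,\lambda(x,y)\,u_0(y)\,\mu(dy)\in[0,\infty].
\end{equation}
We compare the density \eqref{eq:dens} on $[0,t]$ with its version for $\lambda\equiv0$. Call a mark of
the history \emph{slow} if it is a recovery or a discovery. With $k$ visited vertices, slow marks occur
at rate at most $2Ck$. So three or more of them have probability $O(t^3)$.

Consider the histories with exactly two slow marks. For each of the finitely many patterns of these marks,
their times and the new features have a density bounded by $C^2$. For fixed features, the chance of a
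further arrow on the discovered edges tends to $0$ with $t$, and the exponential factors in
\eqref{eq:dens} tend to $1$. By dominated convergence, these histories contribute $o(t^2)$ to $\bar u-u$.

Let $\nu_t(dy)=w(x,y)\,\big(t-\phi(\lambda(x,y),t)\big)\,\mu(dy)$, whose mass is $o(t)$. A history whose
only slow mark is a recovery contributes nothing. By \eqref{eq:dens}, the history with no slow mark and the
histories with a single discovery contribute to $\bar u-u$, respectively:
\[
-u_0(x)\,\nu_t(\X)+o(t^2)
\quad\text{and}\quad
\int\big(u_0(x)+(1-u_0(x))u_0(y)\big)\,\nu_t(dy)+o(t^2).
\]
As $t\downarrow0$, the ratio $(t-\phi(\lambda,t))/t^2$ increases to $\lambda/2$. Monotone convergence gives
\eqref{eq:taylor}.

If $0<u_0<1$ a.e.\ and $w\lambda$ is not a.e.\ zero, the limit in \eqref{eq:taylor} is positive on a set of
positive measure. Then $u(t,\cdot)<\bar u(t,\cdot)$ on a set of positive measure for all small $t>0$.
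\end{proof}

\subsection{Erd\H{o}s--R\'enyi graphs}
Taking for $\X$ a single point in Theorem~\ref{th:main} gives the following statement. It covers the model
simulated in \cite[Section~4]{DFG}.

\begin{cor}[Metastable density]\label{cor:ER}
Let $w,\gamma>0$ and $d_n\to d\in(0,\infty]$. Consider the SIS epidemic on $G(n,d_n/n)$ with infection rate
$w/d_n$ per edge and recovery rate $\gamma$. Let the initial infected set be independent of the graph, with
density tending to $u_0>0$. Write $\rho_n(t)$ for the infected proportion at time $t$. For every $\eps>0$
there are $T,c>0$ such that:
\[
\lim_{n\to\infty}\PP\Big(\sup_{T\le t\le\e^{cn}}|\rho_n(t)-\theta|>\eps\Big)=0 .
\]
If $d=\infty$, then $\theta=(1-\gamma/w)_+$. If $d<\infty$, then $\theta$ is the annealed survival probability
of the contact process with rates $w/d$ and $\gamma$, started from the root of a Galton--Watson tree with
Poisson$(d)$ offspring.
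\end{cor}

For $d<\infty$, this identifies the plateau observed numerically in the very sparse case of \cite{DFG}. It
also shows that the upper bound of \cite{JLM} is attained on these graphs.

\section{Summary of contributions}
Under the structural conditions of \cite{DFG}, the infection rate per edge need not vanish for a law of large
numbers to hold: it is enough that it converges. For non-degenerate initial conditions, its vanishing on the
support of $w$ is exactly what makes the limit solve \eqref{eq:MF}. Under Assumption~\ref{hyp:3}, the limit
describes the epidemic on the exponential time scale, where the infected profile is the survival probability
$\theta$.

We have kept the boundedness of $w$, which excludes scale-free graphs. The proof does not give the best
constant $c$, nor a closed formula for $\theta$ when $\lambda\ne0$.

\appendix
\section{Appendix: Proof of Proposition~\ref{pr:U}}\label{sec:app}

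This appendix concerns only the tree. The cluster \emph{in} a subtree is formed with the paths from the root
that stay in that subtree.

\subsection{Small sets of features do not sustain the cluster}

\begin{lem}\label{lem:small}
Let $r\ge1$, and let $F\subset\X$ satisfy $C\mu(F)\le\gamma_0/\e$. Delete from $\cT$ every vertex of depth at
least $r$ whose feature is not in $F$, together with its descendants. For every $x$, the cluster in the
remaining tree has finite mean lifetime under $\bP_x$.
\end{lem}

\begin{proof}
Cut the tree at depth $m>r$. By monotone convergence it suffices to find a bound independent of $m$. As in
\cite{BNNS}, ignore the recovery marks of a vertex while one of its children is active. This enlarges the
active set. The parent of an active vertex is now always active, so arrows from child to parent play no role.

Let $\tau_v$ be the lifetime of this modified process in the subtree of $v$, started from $v$ alone. Let $s_k$
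be the supremum of its mean over the feature of $v$, when $v$ has depth $k$. Then $s_m\le1/\gamma_0$. We claim
that for $k<m$:
\begin{equation}\label{eq:rec}
s_k\le\gamma_0^{-1}\exp(C\mu_k\,s_{k+1}),\qquad
\mu_k=\begin{cases}\mu(F)&\text{if }k+1\ge r,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
This gives $s_k\le\e/\gamma_0$ for all $k\ge r-1$. Another $r-1$ applications bound $s_0$ independently of $m$.

To prove \eqref{eq:rec}, assume $s_{k+1}<\infty$. Condition on the environment of $v$, meaning the descendants
joined to $v$ by edges with $\lambda>0$ only, with their features. The marks on the environment are then
homogeneous Poisson processes. The edges with $\lambda=0$ that leave it appear at homogeneous Poisson times,
each with an independent subtree. The dynamics below a vertex therefore starts afresh whenever all its
children are inactive.

Keep $v$ active forever. Its children then evolve independently. A child $j$ joined by an edge of rate
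$\lambda_j>0$ alternates between exponential inactive periods of rate $\lambda_j$ and i.i.d.\ active periods.
Let $S_j$ be their conditional mean. The probability that $j$ is active at time $t$ is at most $\lambda_jS_j$,
and by the renewal theorem it tends to $\lambda_jS_j/(1+\lambda_jS_j)$. The sums $\sum_j\lambda_j$ and
$\sum_j\lambda_jS_j$ have finite means. The active children with $\lambda=0$ form an infinite-server queue.
Their number is Poisson, with mean increasing to:
\[
\varrho=\int\un_{\{\lambda(x_v,y)=0\}}\,w(x_v,y)\,s(y)\,\mu(dy).
\]
Here $s(y)\le s_{k+1}$ is the mean lifetime for a child with feature $y$, and $s(y)=0$ if that child is deleted.
Hence the probability that all children are inactive tends to:
\[
q=\e^{-\varrho}\prod_j(1+\lambda_jS_j)^{-1}>0 .
\]

The periods in which all children are inactive are exponential with some finite rate $\nu$. They alternate with
i.i.d.\ busy periods of mean $b$, so $q=1/(1+\nu b)$. Now let $v$ recover, at rate $\gamma(x_v)$ during the former
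periods. It goes through $\nu/\gamma(x_v)$ busy periods on average. The conditional mean of $\tau_v$ is thus
$(1+\nu b)/\gamma(x_v)=1/(\gamma(x_v)q)$.

Finally, the children $j$ form a Poisson process with intensity $\un_{\{\lambda>0\}}(w/\lambda)(x_v,y)\,\mu(dy)$,
with independent environments. The exponential formula gives:
\[
\bE[1/q]=\exp\Big(\int w(x_v,y)\,s(y)\,\mu(dy)\Big)\le\exp(C\mu_ks_{k+1}),
\]
which proves \eqref{eq:rec}.
\end{proof}

\subsection{Survival produces many offspring}
Let $\cT^\Theta$ be the tree obtained by deleting the non-root vertices with feature outside $\Theta$, and their
descendants.

\begin{lem}\label{lem:many}
Let $B\subset\Theta$ satisfy $C\mu(\Theta\setminus B)\le\gamma_0/\e$. Let $N_{r,L}$ be the number of offspring of
the trial $(\Theta,B,r,L,L)$ from the root. Then a.s.\ $N_{r,L}$ equals a finite variable $N_r$ for all large $L$.
Moreover, for a.e.\ $x\in\Theta$ and all $K$:
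\[
\liminf_{r\to\infty}\bP_x(N_r\ge K)\ge\theta(x).
\]
\end{lem}

\begin{proof}
We first check that for a.e.\ $x\in\Theta$, the cluster in $\cT^\Theta$ survives with probability $\theta(x)$. If
$y\notin\Theta$, then $\int_\Theta w(y,x)\,\mu(dx)=0$. Otherwise a root $y$ could activate a child that survives in
its own subtree. By \eqref{eq:sym}, $w(x,y)\lambda(y,x)=0$ for a.e.\ $(x,y)\in\Theta\times\Theta^c$. Non-root
features a.s.\ avoid any given null set. So for a.e.\ $x\in\Theta$, a path that leaves $\cT^\Theta$ a.s.\ never
returns. Each arrow leaving $\cT^\Theta$ starts a cluster in a subtree whose root has $\theta=0$, and this cluster
dies out. If the cluster in $\cT^\Theta$ dies out, it meets finitely many such arrows, so the whole cluster dies out.

Let $\cT_r$ be $\cT^\Theta$ without the vertices in $B$ of depth at least $r$ and their descendants. By
Lemma~\ref{lem:small} with $F=\Theta\setminus B$, the cluster in $\cT_r$ a.s.\ dies out. It therefore visits finitely
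many vertices and sends arrows to a finite number $N_r$ of vertices of $\cT^\Theta\setminus\cT_r$. For large $L$ these
are exactly the offspring of the trial.

Let $\mathcal F_r$ be generated by $\cT_r$ with its features and marks. These $\sigma$-fields increase and generate the
marked tree $\cT^\Theta$. The children in $B$ of the vertices of $\cT_r$ of depth at least $r-1$ still form independent
Poisson processes given $\mathcal F_r$. So $N_r$ is conditionally Poisson, with some mean $\Sigma_r$.

Let $\mathrm{Ext}$ be the event that the cluster in $\cT^\Theta$ dies out. If $N_r=0$, this cluster stays in $\cT_r$, so
$\mathrm{Ext}$ occurs a.s. By L\'evy's zero--one law:
\[
\e^{-\Sigma_r}\le\bP_x(\mathrm{Ext}\,|\,\mathcal F_r)\xrightarrow[r\to\infty]{}\un_{\mathrm{Ext}}
\quad\text{a.s.}
\]
Thus $\Sigma_r\to\infty$ a.s.\ on an event of probability $\theta(x)$, which gives the result.
\end{proof}

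\subsection{Conclusion}
For $V\subset\X$ set $\bar w(x,V)=\int_Vw(x,y)\,\phi(\lambda(x,y),1)\,\mu(dy)\le C\mu(V)$. With probability at least
$\e^{-2C}\bar w(x,V)$, the root has no recovery mark in $[0,1]$ and sends arrows during $[0,1]$ to exactly one child in
$V$. Hence:
\begin{equation}\label{eq:step}
\bP_x\big(\text{the trial $(V,V,1,1,2)$ has one offspring}\big)\ge\e^{-2C}\,\bar w(x,V).
\end{equation}
Next, for $\tau\in(0,1]$ and $t,s>0$:
\begin{equation}\label{eq:hit}
u^\circ(t+\tau,x)\ge\e^{-3C}\tau\,\bar w(x,V)\inf_{y\in V}u(t,y)
\quad\text{and}\quad
u^\circ(t+s,x)\ge\e^{-Cs}u^\circ(t,x).
\end{equation}
For the first bound, ask that the root sends an arrow to a child in $V$ before time $\tau$, that neither has a recovery
mark before $\tau$, and use $\phi(\lambda,\tau)\ge\tau\phi(\lambda,1)$. Then continue in the subtree of that child. For the
second, ask that the root has no recovery mark before time $s$.

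\subsubsection*{Step 1: The set $B$ and property (c)}
Lemma~\ref{lem:many} with $B=\Theta$ shows that $\bar w(x,\Theta)>0$ for a.e.\ $x\in\Theta$. So we can choose
$\zeta\in(0,1]$ such that:
\[
B=\{x\in\Theta:\bar w(x,\Theta)\ge2\zeta\}
\quad\text{satisfies}\quad C\mu(\Theta\setminus B)\le\gamma_0/\e .
\]
From now on we use Lemma~\ref{lem:many} with this $B$. The integrand in (c) vanishes outside $\Theta$. So (c) follows by
dominated convergence, taking first $r$ and then $M$ large.

\subsubsection*{Step 2: The set $U$}
We have $u(t,x)\ge\e^{-Ct}u_0(x)$. By \eqref{eq:hit} and induction on $j$, $u(t,\cdot)>0$ on every $\X_j$ for all $t>0$. By
Assumption~\ref{hyp:3}, $\bar w(x,\Theta\cap\X_\infty)=\bar w(x,\Theta)$. Using \eqref{eq:hit} again, $u^\circ(1/2,\cdot)>0$
a.e.\ on $\Theta$.

Set $h_0=1$ and $h_1=\e^{-2C}\zeta/3$. By Lemma~\ref{lem:many}, $\bE_xN_r\to\infty$ for a.e.\ $x\in\Theta$, and by Fatou's
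lemma $\liminf_L\bE_xN_{r,L}\ge\bE_xN_r$. So we can choose $r$, then $L\ge2$, and $p_0>0$, such that:
\[
U_0=\big\{x\in\Theta:\bE_xN_{r,L}\ge4/h_1,\ u^\circ(1/2,x)\ge p_0\big\}
\quad\text{satisfies}\quad C\mu(\Theta\setminus U_0)\le\zeta .
\]
Then $\bar w(x,U_0)\ge\zeta$ on $B$. For an integer $J\ge1$, put $U_1=U_0\cup B$ and:
\[
U_{j+1}=U_j\cup\{x\in\Theta:\bar w(x,U_j)\ge1/J\}\quad\text{for }1\le j<J .
\]
The last set $U_J$ increases with $J$, to a set $U_\infty\supset B$ such that $\bar w(x,U_\infty)=0$ for all
$x\in\Theta\setminus U_\infty$. From such an $x$, the tree $\cT^\Theta$ a.s.\ has no vertex in $B$, so $N_{r'}=0$ for all $r'$.
By Lemma~\ref{lem:many}, $\mu(\Theta\setminus U_\infty)=0$. We fix $J$ so large that $U=U_J$ satisfies
$L\,\e^{CL}\mu(\Theta\setminus U)\le1$.

\subsubsection*{Step 3: Properties (a) and (b)}
Set $h_{j+1}=\e^{-2C}h_j/(3J)$ for $j\ge1$. Let $h=1$ on $U_0$ and $h=h_{j+1}$ on $U_{j+1}\setminus U_j$. Then $h\ge h_j$ on $U_j$.

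For $x\in U_0$, let $\mathsf T_x=(U,B,r,L,L)$. By Lemma~\ref{lem:size}, its outcome differs from that of $(\Theta,B,r,L,L)$ with
probability at most $\e^{CL}\mu(\Theta\setminus U)\le1/L$. So it has at least $4/h_1-1$ offspring on average. Each has weight at
least $h_1$, and the mean total weight is at least $3$.

For $x\in U_{j+1}\setminus U_j$, let $\mathsf T_x=(U_j,U_j,1,1,2)$. By \eqref{eq:step}, the mean total weight is at least
$\e^{-2C}\bar w(x,U_j)\,h_j\ge3h_{j+1}$. This proves (a).

Finally take $\tau=1/(2J)$. On $U_{j+1}\setminus U_j$ we have $\bar w(x,U_j)\ge\zeta\wedge(1/J)$. By \eqref{eq:hit} and induction,
$\inf_{U_j}u^\circ(1/2+j\tau,\cdot)>0$ for $0\le j\le J$. Thus $\inf_Uu^\circ(1,\cdot)>0$, and the second bound in \eqref{eq:hit}
gives (b).\qed

\end{document}
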